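\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title[Open books by a single flow]{Open book structures on semi-algebraic manifolds by a single flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $C^2$ semi-algebraic mapping from a compact manifold $W$ to $\R^p$. Dutertre, Ara\'ujo dos Santos, Chen and Andrade showed that, under two regularity conditions, $F/\|F\|$ fibers $W\setminus F^{-1}(0)$ over $S^{p-1}$, that canonical projections preserve the homotopy type of the fiber, and that this fiber determines the Euler characteristics of the relative links. We give a short proof of these three theorems. The two conditions make one explicit symmetric matrix invertible, and its inverse provides a flow that trivializes $F/\|F\|$ over a whole hemisphere. The same trivialization serves for all the projections of $F$, and identifies their fibers up to diffeomorphism.
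\end{abstract}

\maketitle

\section{Introduction}

Milnor \cite{Mi} proved that a holomorphic function germ $f$ fibers the complement of its link in a small sphere by means of $f/|f|$, and observed that the analogous statement can fail for real mappings. Criteria for the real case were given in \cite{AT, ACT1}, the latter in terms of conditions related to those of Massey \cite{Ma}. Spheres of large radius were treated in \cite{NZ} for complex polynomials and in \cite{ACT2} for real ones.

In \cite{DACA}, Dutertre, Ara\'ujo dos Santos, Chen and Andrade replaced the sphere by any compact semi-algebraic manifold $W$. Their main result is a fibration theorem for $F/\|F\|$ under two hypotheses, called Conditions (a) and (b). They went on to compare the fiber with the fibers obtained by forgetting components of $F$, and to compute the Euler characteristics of the corresponding zero sets.

The difficulty in the fibration theorem is that $F/\|F\|$ need not be proper. In \cite{DACA} one applies Ehresmann's theorem to a punctured tube around the zero set and composes with the radial projection. One then applies it again to the exterior of the tube, which is a manifold with boundary, and glues the two fibrations. The tube fibration is still the starting point in the recent paper \cite[Section 5]{RMS}. The comparison of fibers in \cite{DACA} is a separate and longer argument, based on carpeting functions, the Curve Selection Lemma and Morse theory on manifolds with boundary.

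In this paper we replace both arguments by one computation. For a suitable function $\kappa$ vanishing near the zero set, Conditions (a) and (b) make the matrix
$$Q=\big(\langle\nabla f_i,\nabla f_j\rangle+\kappa f_if_j\big)_{1\le i,j\le p}$$
positive definite wherever $F\ne0$. Its inverse gives a formula for vector fields whose flow identifies the set $\{f_1>0\}$ with the product of a fiber and $\R^{p-1}$, the second coordinate being $(f_2/f_1,\ldots,f_p/f_1)$. All three theorems are read off from this product. We need no tube fibration, no boundary and no gluing, and we quote no fibration theorem. The tools are the flow of a $C^1$ vector field, a standard approximation step which raises the class of the trivialization from $C^1$ to $C^2$, and, for the last theorem, the Euler characteristic with compact supports.

Several ideas come from earlier work. Integrating a right inverse of the differential is the classical route to fibration theorems, also for non-proper maps \cite{EE, Ra}, and for $\kappa=0$ our formula is the usual least-norm right inverse. The closest argument we know is in \cite[Section 5]{AT}, where the flow is kept away from the zero set by making it tangent to the levels of $\|F\|$; the vector field there is obtained from a trivialization of the tube fibration. For tube fibers, the effect of a projection was found in \cite{DA}, and a short proof by restriction to a disc appears in \cite[Section 2]{AMRSS}. For a holomorphic germ $f$, Zhong and Wang \cite[Section 4]{ZW} view $\{\operatorname{Re}f>0\}$ as the part of Milnor's fibration over a half-circle, which is the idea behind our Section \ref{s:proj}. Compact supports are used to relate links and tube fibers in \cite{MS}. What we add is the term $\kappa f_if_j$, which lets one formula work both near the zero set and across the critical points of $F$, and the resulting direct proof of the three theorems.

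Section \ref{s:fib} contains the proof of the fibration theorem. Canonical projections are treated in Section \ref{s:proj} and Euler characteristics in Section \ref{s:euler}. Section \ref{s:ex} discusses spheres and gives two examples on the role of the hypotheses. Statements of \cite{DACA} and \cite{AT} are numbered as in the arXiv versions.

\section{Fibration structure}\label{s:fib}

\subsection{Fibration theorem}

Let $W\subset\R^N$ be a smooth compact semi-algebraic submanifold without boundary, of dimension $n-1$. Let $F=(f_1,\ldots,f_p):\R^N\to\R^p$ be a $C^2$ semi-algebraic mapping, with $2\le p\le n-1$. From now on $F$ is restricted to $W$, and all differentials and gradients are taken on $W$, with its induced metric. We write:
\begin{itemize}
\item $V_W(F)=W\cap F^{-1}(0)$ and $U=W\setminus V_W(F)$;
\item $\bar F=F/\|F\|:U\to S^{p-1}$;
\item $\Sigma_F^W$ and $\Sigma_{\bar F}^W$ for the critical sets of $F$ on $W$ and of $\bar F$ on $U$.
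\end{itemize}
The conditions of \cite{DACA} are:
\begin{itemize}
\item[(a)] $\overline{\Sigma_F^W\setminus V_W(F)}\cap V_W(F)=\emptyset$;
\item[(b)] $\Sigma_{\bar F}^W=\emptyset$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 2.1]{DACA}}]\label{t:fibration}
Suppose that Condition {\rm(a)} holds. Then $\bar F:W\setminus V_W(F)\to S^{p-1}$ is a $C^2$ locally trivial fibration if and only if Condition {\rm(b)} holds.
\end{theorem}

We first restate the conditions in terms of $dF$. Under (a), the continuous function $\|F\|$ does not vanish on the compact set $\overline{\Sigma_F^W\setminus V_W(F)}$. So there is $\delta>0$ such that
\begin{equation}\label{eq:a}
\im dF_x=\R^p\qquad\text{whenever }0<\|F(x)\|\le\delta.
\end{equation}
The differential of $y\mapsto y/\|y\|$ at $y$ is onto and has kernel $\R y$. So (b) means that
\begin{equation}\label{eq:b}
\im dF_x+\R F(x)=\R^p\qquad\text{for all }x\in U.
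\end{equation}

\begin{lemma}\label{l:lift}
Assume {\rm(a)} and {\rm(b)}. For $v\in\R^p$ there are a $C^1$ vector field $X_v$ on $U$, depending linearly on $v$, and a bounded function $\lambda_v$ on $U$, such that
$$dF(X_v)=v-\lambda_vF.$$
\end{lemma}

\begin{proof}
Take the $C^1$ function $\kappa=\big(\max\{0,\|F\|^2-\delta^2\}\big)^2$ and the symmetric matrix $Q$ with entries $\langle\nabla f_i,\nabla f_j\rangle+\kappa f_if_j$. For $w\in\R^p$,
$$\langle Qw,w\rangle=\Big\|\sum_iw_i\nabla f_i\Big\|^2+\kappa\langle F,w\rangle^2.$$
If this vanishes at $x\in U$, then $w$ is orthogonal to $\im dF_x$, and also to $F(x)$ when $\|F(x)\|>\delta$. Hence $w=0$, by \eqref{eq:a} or by \eqref{eq:b}. So $Q$ is invertible on $U$, and we can put
$$X_v=\sum_i(Q^{-1}v)_i\,\nabla f_i,\qquad \lambda_v=\kappa\,\langle F,Q^{-1}v\rangle.$$
The equality $Q(Q^{-1}v)=v$ reads $dF(X_v)+\lambda_vF=v$. The function $\lambda_v$ is bounded because it is continuous and vanishes outside the compact set $\{\|F\|\ge\delta\}\subset U$.
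\end{proof}

For $u\in S^{p-1}$ we set
$$h=\langle F,u\rangle,\qquad H_u=\{x\in W: h(x)>0\},\qquad g=\frac Fh-u:H_u\to u^\perp.$$
Thus $H_u$ is the preimage under $\bar F$ of the open hemisphere centered at $u$. The map $g$ is $\bar F$ written in the affine chart of that hemisphere, whose inverse is $v\mapsto(u+v)/\|u+v\|$. In particular the fiber $M_u=\bar F^{-1}(u)$ is $g^{-1}(0)$.

\begin{proposition}\label{p:product}
Assume {\rm(a)} and {\rm(b)}. There is a map $r:H_u\to M_u$ such that $(r,g):H_u\to M_u\times u^\perp$ is a $C^2$ diffeomorphism.
\end{proposition}

\begin{proof}
For $v\in u^\perp$, Lemma \ref{l:lift} gives $dh(X_v)=\langle v-\lambda_vF,u\rangle=-\lambda_vh$. So the vector field $Y_v=hX_v$ on $H_u$ satisfies
\begin{equation}\label{eq:key}
d(\log h)(Y_v)=-\lambda_vh,\qquad dg(Y_v)=(v-\lambda_vF)+\lambda_vF=v.
\end{equation}
The function $\lambda_vh$ is bounded. By the first equality, an integral curve of $Y_v$ defined on a bounded interval stays in a compact set $\{h\ge c\}\subset H_u$, with $c>0$. Hence $Y_v$ is complete. Its flow $\varphi_v(t,x)$ is $C^1$ in $(v,t,x)$, because $Y_v(x)$ is $C^1$ in $(v,x)$.

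By the second equality, $M_u$ is a regular level of $g$, hence a $C^2$ manifold, and $g(\varphi_v(t,x))=g(x)+tv$. Therefore $r_0(y)=\varphi_{g(y)}(-1,y)$ lies in $M_u$, and
$$(r_0,g):H_u\to M_u\times u^\perp\qquad\text{has the inverse}\qquad(x,v)\mapsto\varphi_v(1,x).$$
So $(r_0,g)$ is a $C^1$ diffeomorphism.

To gain the second derivative we use two standard facts on maps between $C^2$ manifolds without boundary. In the strong $C^1$ topology, the $C^1$ diffeomorphisms form an open set, and the $C^2$ maps are dense \cite[Chapter 2, Theorems 1.7 and 2.6]{Hi}. Choose a $C^2$ map $r:H_u\to M_u$ so close to $r_0$ that $(r,g)$ is still a $C^1$ diffeomorphism. Since $(r,g)$ is $C^2$, so is its inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fibration}]
A $C^2$ locally trivial fibration is a submersion, so (b) is necessary. If (b) holds, Proposition \ref{p:product} is a $C^2$ trivialization of $\bar F$ over each open hemisphere.
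\end{proof}

Since $S^{p-1}$ is connected, all the fibers $M_u$ are diffeomorphic; in particular $\bar F$ is onto unless $U$ is empty. We denote any one of them by $M_F$. Its dimension is $n-p$.

\begin{remark}\label{r:general}
Semi-algebraicity has not been used. The proof also allows a compact $W$ with singular points inside $V_W(F)$, since only $U$ has to be a manifold. If $U$ and $F$ are of class $C^k$, with $2\le k\le\infty$, one can choose $r$ of class $C^k$, and the fibration is $C^k$.
\end{remark}

\section{Canonical projections and fibers}\label{s:proj}

In this section and the next, $F$ satisfies Conditions (a) and (b). For an $l$-tuple $I=(i_1,\ldots,i_l)$ of distinct indices in $\{1,\ldots,p\}$, we put $f_I=(f_{i_1},\ldots,f_{i_l})$ and $\bar f_I=f_I/\|f_I\|$. When $l=1$, the two fibers of $\bar f_I$ over $S^0$ are the sets $W\cap\{f_{i_1}>0\}$ and $W\cap\{f_{i_1}<0\}$.

The following statement contains Theorems 3.6, 3.11 and 3.13 and Corollary 3.12 of \cite{DACA}.

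\begin{theorem}\label{t:proj}
For $1\le l\le p$, the map $\bar f_I:W\setminus V_W(f_I)\to S^{l-1}$ is a $C^2$ locally trivial fibration. Each of its fibers is diffeomorphic to $M_F\times\R^{p-l}$, and so is homotopy equivalent to $M_F$.
\end{theorem}

\begin{proof}
Identify $\R^l$ with the coordinate subspace $L\subset\R^p$ given by $I$, so that $f_I$ is the orthogonal projection of $F$ to $L$. For a unit vector $u\in L$ we have $\langle f_I,u\rangle=\langle F,u\rangle=h$. Hence the preimage under $\bar f_I$ of the open hemisphere of $S^{l-1}$ centered at $u$ is the same set $H_u$ as before.

Write $g=(g',g'')$ according to $u^\perp=L^\perp\oplus(L\cap u^\perp)$. Then $g''=f_I/h-u$ is $\bar f_I$ written in the affine chart of this hemisphere. So the diffeomorphism
$$\big((r,g'),g''\big):H_u\to(M_u\times L^\perp)\times(L\cap u^\perp)$$
of Proposition \ref{p:product} trivializes $\bar f_I$, with fiber $M_u\times L^\perp$.
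\end{proof}

\begin{remark}
We did not need to know that $f_I$ inherits Conditions (a) and (b), which is \cite[Lemma 3.5]{DACA}, but this is also quickly seen. Condition (b) follows from Theorem \ref{t:proj}. Suppose that $x\in V_W(f_I)$ is a limit of points of $\Sigma^W_{f_I}\setminus V_W(f_I)$. These points lie in $\Sigma_F^W\setminus V_W(F)$, so $F(x)\neq0$ by (a). Projecting \eqref{eq:b} to $L$ kills $F(x)$ and shows that $df_I$ is onto at $x$. This is impossible, since $\Sigma^W_{f_I}$ is closed.
\end{remark}

\section{Euler characteristics of fibers and relative links}\label{s:euler}

Let $\chi_c$ be the Euler characteristic of cohomology with compact supports and coefficients in $\mathbb{Z}/2$. For locally compact semi-algebraic sets, both $\chi$ and $\chi_c$ are defined, by the triangulation theorem \cite[Section 9.2]{BCR}. We use two standard properties.
\begin{itemize}
\item If $B\subset A$ are compact semi-algebraic sets, then $\chi(A)-\chi(B)=\chi_c(A\setminus B)$, by the exact sequence of the pair.
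\item If $P$ is a semi-algebraic manifold of dimension $d$ without boundary, then $\chi_c(P)=(-1)^d\chi(P)$, by Poincar\'e duality \cite[Theorem 3.35]{Ha}.
\end{itemize}

For $I=(i_1,\ldots,i_l)$ let $J=(i_1,\ldots,i_{l-1})$, with the convention that $V_W(f_J)=W$ when $l=1$.

\begin{proposition}[{\cite[Propositions 4.1 and 4.2]{DACA}}]\label{p:euler}
For $1\le l\le p$,
$$\chi(V_W(f_J))-\chi(V_W(f_I))=2(-1)^{n-l}\chi(M_F).$$
\end{proposition}

\begin{proof}
The set $V_W(f_J)\setminus V_W(f_I)$ is the disjoint union of the fibers of $\bar f_I$ over the two points $(0,\ldots,0,\pm1)$. By Theorem \ref{t:proj}, it is a manifold of dimension $n-l$ with Euler characteristic $2\chi(M_F)$. The two properties above give the formula.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.5]{DACA}}]\label{t:euler}
Let $I$ be an $l$-tuple of distinct indices, with $1\le l\le p$.
\begin{itemize}
\item[(1)] If $n$ is even, then $\chi(V_W(f_I))$ equals $2\chi(M_F)$ for odd $l$, and $0$ for even $l$.
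\item[(2)] If $n$ is odd, then $\chi(V_W(f_I))$ equals $\chi(W)-2\chi(M_F)$ for odd $l$, and $\chi(W)$ for even $l$.
\end{itemize}
\end{theorem}

\begin{proof}
Adding the formulae of Proposition \ref{p:euler} for the initial segments of $I$, we get
$$\chi(W)-\chi(V_W(f_I))=2\chi(M_F)\sum_{k=1}^l(-1)^{n-k}.$$
The sum is $0$ for even $l$ and $(-1)^{n-1}$ for odd $l$. When $n$ is even, $W$ is a closed manifold of odd dimension, so $\chi(W)=0$.
\end{proof}

\section{Open book structures on spheres and examples}\label{s:ex}

One may take for $W$ a small sphere and for $F$ a real analytic germ, or for $W$ a large sphere and for $F$ a polynomial mapping. By Remark \ref{r:general}, Conditions (a) and (b) on that sphere give a $C^\infty$ fibration $\bar F$. These are the fibrations of \cite{ACT1} and \cite{ACT2}, respectively. Theorem \ref{t:proj} applies to both, as its proof does not use semi-algebraicity either.

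Condition (a) and the compactness of $W$ served to make the flow complete. The following examples show that neither can be dropped.

\begin{example}
On the unit sphere $W\subset\R^3$, let $F(x,y,z)=(1-x)\cdot(x,y)$. Its zero set consists of the two poles and the point $(1,0,0)$. The map $\bar F$ is the longitude, so (b) holds. The fiber over $(1,0)$ is a punctured open meridian, which has two components, while all the other fibers are connected. Thus $\bar F$ is not a fibration, and (a) must fail.
\end{example}

\begin{example}
Let $W=\{xy-z^2=1,\ x>0\}\subset\R^3$ and $F(x,y,z)=(x,y)$. Then $F$ is proper on $W$ and has no zeros there, so (a) holds. The curves $t\mapsto(e^tx,e^{-t}y,z)$ lie in $W$, and $y/x$ has non-zero derivative along them, so (b) holds. However, the image of $\bar F$ is an open quarter of the circle, so $\bar F$ is not a fibration over $S^1$. Hence properness of $F$ cannot replace compactness of $W$, contrary to the alternative suggested in \cite[Remark 2.2(2)]{DACA}. The theorems of that paper are not affected.
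\end{example}

\end{document}
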